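\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lap}{\Delta_{\mathcal{G}}^{\gamma}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bof}{\bm{f}}
\newcommand{\li}{\mathrm{line}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A direct Morawetz proof of the scattering--blow-up dichotomy for the
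nonlinear Schr\"odinger equation on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamano, Ikeda, Inui and Shimizu classified the solutions of the
mass-supercritical nonlinear Schr\"odinger equation on a star graph, with a
Kirchhoff or repulsive delta vertex, below the action of the soliton on the
line. We give a short proof of their theorem which uses no compactness argument
and no scattering result on the line. On the scattering side of the dichotomy,
one bounded interaction Morawetz functional is shown to be monotone. This gives
a global $L^6_tL^\infty_x$ bound, polynomial in the inverse distance to the
threshold, from which scattering follows by one Strichartz estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $\G$ be the metric graph obtained by gluing $N\ge3$ copies of $[0,\infty)$
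at the origin. A function on $\G$ is a vector $\bof=(f_k)_{k=1}^N$ of functions
on the half-line. We study the equation
\begin{equation}\label{NLS}\tag{NLS$_{\G}$}
 i\partial_t\bu+\Lap\bu=\cN_\mu(\bu):=(\mu|u_k|^{p-1}u_k)_{k=1}^N,
 \qquad \bu(0)=\bu_0,
\end{equation}
with $p>5$ and $\gamma\ge0$. It is focusing for $\mu=-1$ and defocusing for
$\mu=1$.

The spaces $L^r(\G)$ and $H^s(\G)$ are the direct sums of the corresponding
spaces on the edges, with $\|\bof\|_{L^r}^r=\sum_k\|f_k\|_{L^r}^r$ and
$\|\bof\|_{L^\infty}=\max_k\|f_k\|_{L^\infty}$. For $s=1,2$, the subspace
$H^s_c(\G)$ is defined by $f_1(0)=\dots=f_N(0)$. The Laplacian acts by
$\Lap\bof=(f_k'')_{k=1}^N$ on
\[
 \mathcal{D}(\Lap)=\Big\{\bof\in H^2_c(\G):\ \sum_{k=1}^Nf_k'(0)=N\gamma f_1(0)\Big\}.
\]
The cases $\gamma=0$ and $\gamma>0$ are the Kirchhoff vertex and the repulsive
delta vertex. The operator $-\Lap$ is self-adjoint, and its quadratic form is
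\[
 \|\bof\|_{\dot H^1_\gamma}^2:=\|\bof'\|_{L^2}^2+N\gamma|f_1(0)|^2,
 \qquad \bof\in H^1_c(\G).
\]
In particular, the group $e^{it\Lap}$ is uniformly bounded on $H^1_c(\G)$. The
mass and the energy are
\[
 M(\bof):=\|\bof\|_{L^2}^2,\qquad
 E_\gamma(\bof):=\frac12\|\bof\|_{\dot H^1_\gamma}^2
 +\frac{\mu}{p+1}\|\bof\|_{L^{p+1}}^{p+1}.
\]
The map $\cN_\mu$ is Lipschitz on bounded subsets of $H^1_c(\G)$, and the local
theory is standard.

\begin{theorem}[Local well-posedness \cite{ACFN,AG}]\label{LWP}
Each $\bu_0\in H^1_c(\G)$ generates a unique maximal solution
$\bu\in C(I;H^1_c(\G))$, $I=(T_{\min},T_{\max})$, of \eqref{NLS} in Duhamel
form. Its mass and energy are constant, and $\|\bu(t)\|_{H^1}\to\infty$ at any
finite endpoint of $I$.
\end{theorem}

In the focusing case, the threshold for the long-time behavior comes from the
line. The action and the virial functional on $\G$ are
\begin{align*}
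 S_{\omega,\gamma}(\bof)&:=E_\gamma(\bof)+\frac\omega2M(\bof)\qquad(\omega>0),\\
 K_\gamma(\bof)&:=2\|\bof'\|_{L^2}^2+N\gamma|f_1(0)|^2
 -\frac{p-1}{p+1}\|\bof\|_{L^{p+1}}^{p+1}.
\end{align*}
Let $M^\li$, $E^\li$, $S_\omega^\li$, $K^\li$ be given by the same formulas on
$\R$, with $\gamma=0$ and $\mu=-1$, and put
\[
 \fn_\omega:=\inf\{S^\li_\omega(f):\ f\in H^1(\R)\setminus\{0\},\ K^\li(f)=0\}.
\]
As is well known, and as Lemma \ref{GN} shows again, the infimum is attained by
the soliton
\[
 Q_\omega(x)=\Big[\frac{(p+1)\omega}{2}
 \sech^2\Big(\frac{(p-1)\sqrt\omega}{2}\,x\Big)\Big]^{\frac1{p-1}},
 \qquad -Q_\omega''+\omega Q_\omega=Q_\omega^p .
\]

Below the level $\fn_\omega$, the sign of the virial functional decides whether
a solution scatters. For the line, see Akahori and Nawa \cite{AN} and Fang, Xie
and Cazenave \cite{FXC}. Ikeda and Inui \cite{II} added a repulsive delta
potential, following the defocusing result of Banica and Visciglia \cite{BV}.
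The star graph was treated by Hamano, Ikeda, Inui and Shimizu \cite{HIIS}. All
these works prove scattering by the concentration compactness and rigidity
method of Kenig and Merle \cite{KM}. Our aim is to replace that method, for the
theorem of \cite{HIIS}, by an elementary a priori estimate.

\subsection{Main Results}

\begin{definition}[Scattering, blow-up, and grow-up]
A maximal solution $\bu$ \emph{blows up} in positive time if $T_{\max}<\infty$.
If $T_{\max}=\infty$, it \emph{grows up} when
$\limsup_{t\to\infty}\|\bu(t)\|_{H^1}=\infty$, and it \emph{scatters} when
$\|\bu(t)-e^{it\Lap}\bm\psi_+\|_{H^1}\to0$ as $t\to\infty$ for some
$\bm\psi_+\in H^1_c(\G)$. The definitions for negative time are symmetric.
\end{definition}

The following is the main theorem of \cite{HIIS}.

\begin{theorem}[Focusing with frequency $\omega$]\label{main}
Assume $p>5$, $\gamma\ge0$ and $\mu=-1$. Let $\bu_0\in H^1_c(\G)$ satisfy
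$S_{\omega,\gamma}(\bu_0)<\fn_\omega$ for some $\omega>0$.
\begin{itemize}
\item (Scattering) When $K_\gamma(\bu_0)\ge0$, the solution is global and
scatters in positive and in negative time.
\item (Blow-up or grow-up) When $K_\gamma(\bu_0)<0$, the solution blows up or
grows up in each time direction. If moreover $x\bu_0\in L^2(\G)$, it blows up in
each time direction.
\end{itemize}
\end{theorem}

We also recover two companion statements from \cite{HIIS}. Write $Q=Q_1$ and
$s_c=\frac12-\frac2{p-1}$.

\begin{corollary}[Focusing without frequency $\omega$]\label{cor}
Assume $p>5$, $\gamma\ge0$ and $\mu=-1$. Let $\bu_0\in H^1_c(\G)$ satisfy
\[
 M(\bu_0)^{(1-s_c)/s_c}E_\gamma(\bu_0)<M^\li(Q)^{(1-s_c)/s_c}E^\li(Q).
\]
Then the first or the second conclusion of Theorem \ref{main} holds according as
$\|\bu_0\|_{L^2}^{1-s_c}\|\bu_0\|_{\dot H^1_\gamma}^{s_c}$ is smaller or larger
than $\|Q\|_{L^2(\R)}^{1-s_c}\|Q'\|_{L^2(\R)}^{s_c}$.
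\end{corollary}

\begin{theorem}[Defocusing case]\label{defoc}
For $p>5$, $\gamma\ge0$ and $\mu=1$, every solution with data in $H^1_c(\G)$
scatters in positive and in negative time.
\end{theorem}

The scattering part of Theorem \ref{main} is deduced from the next estimate,
which is not in \cite{HIIS}.

\begin{theorem}[Global interaction Morawetz estimate]\label{Mor}
In the scattering case of Theorem \ref{main},
\begin{equation}\label{L6}
 \int_\R\|\bu(t)\|_{L^\infty}^6\,dt
 \le C\big(\fn_\omega-S_{\omega,\gamma}(\bu_0)\big)^{-3/2},
\end{equation}
where $C$ depends only on $p$, $\omega$ and $M(\bu_0)$.
\end{theorem}

\subsection{Idea of proof and our contribution}

Sum the mass and momentum densities over the edges to obtain functions $\rho$
and $j$ on the half-line. For one fixed small $\kappa>0$ we consider
\begin{equation}\label{Z}
 Z(t):=\int_0^\infty\!\!\int_0^\infty
 \Big(\int_{y-x}^{y+x}e^{-\kappa|s|}\,ds\Big)\rho(t,y)\,j(t,x)\,dy\,dx .
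\end{equation}
The kernel is bounded. It vanishes at $x=0$, so the vertex contributes only a
nonnegative term to $dZ/dt$. The rest of $dZ/dt$ is bounded below by a virial
functional with a weight $W$, the convolution of $\rho$ with $e^{-\kappa|x|}$.
A change of variables carries the sharp Gagliardo--Nirenberg inequality over to
this weight, with the same constant and an error $O(\kappa^2)$. If $\max\rho$ is
not small, the kinetic term absorbs the error. If $\max\rho$ is small, the
nonlinear term is negligible and the sharp inequality is not needed. The meaning
of ``small'' does not depend on $\kappa$, so the two cases fit together and $Z$
is increasing.

The proof in \cite{HIIS}, which is the only earlier one we know, builds a linear
profile decomposition on $\G$ and four types of nonlinear profiles. It combines
them with long-time perturbation theory, wave operators and the scattering
theorem on the line to produce a compact critical element, which is then
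excluded. None of these steps occurs here. The only results we quote are Theorem
\ref{LWP} and one linear Strichartz estimate.

Our method has the following sources. Interaction Morawetz estimates were
introduced by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Their
one-dimensional versions, and the short route from them to defocusing
scattering, are due to \cite{CHVZ,CGT,PV}. Dodson \cite{D} combined truncated
interaction weights with the sharp Gagliardo--Nirenberg inequality in the
focusing case. The closest work is that of Dodson and Murphy \cite{DM}, who
proved scattering below the ground state without concentration compactness for
the $\dot H^{1/2}$-critical equation on $\R^d$, $d\ge3$. Dinh \cite{Dinh}
adapted their scheme to general intercritical powers. That scheme uses cutoffs,
local Galilean boosts and an average over many radii. It yields the smallness of
a time average, which a separate scattering criterion then exploits. An
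exponential kernel, the slow variation of the convolved weight, and the passage
from a function to its modulus appear in the work of Su and Zhao \cite{SZ}, who
apply them to a critical element of the energy-critical equation on $\R^3$.

What we add is the functional \eqref{Z} on the graph, the weighted inequality of
Proposition \ref{WGN}, and the coercivity of Proposition \ref{coer}. The last
one holds throughout the potential well and has no error term. This is why we
obtain a global bound rather than an averaged one.

The blow-up part, whose proof is omitted in \cite{HIIS}, is proved in full. For
it we follow Glassey \cite{Gl} and Du, Wu and Zhang \cite{DWZ}, and claim no
novelty.

\subsection{Remarks and organization of the paper}

The argument needs only two edges. With $N=2$, $\gamma=0$ and the classical
Strichartz estimate, it also proves the dichotomy on the line. The result of
\cite{HIIS} for radial data, which has a higher threshold and is deduced there
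from \cite{II}, is a separate statement and is not discussed.

We take $\mu=-1$ except in the proof of Theorem \ref{defoc}, and we discard the
trivial case $\bu_0=0$. Since $\overline{\bu(-t)}$ is also a solution, it
suffices to prove scattering, blow-up and grow-up for positive time. A prime
denotes $\partial_x$ and a dot denotes $\partial_t$. Integrals without limits
are over $(0,\infty)$. To $\bof\in H^1_c(\G)$ we attach the following integrable
densities on the half-line:
\begin{gather*}
 \rho:=\sum_k|f_k|^2,\qquad j:=\sum_k\im(\overline{f_k}f_k'),\qquad
 \nu:=\frac{p-1}{2(p+1)}\sum_k|f_k|^{p+1},\\
 \sigma:=\sum_k|f_k'|^2,\qquad \sigma_0:=\sum_k\big(|f_k|'\big)^2\le\sigma .
\end{gather*}
Almost everywhere $\re(\overline{f_k}f_k')=|f_k|\,|f_k|'$, and hence
$(\im\overline{f_k}f_k')^2=|f_k|^2\big(|f_k'|^2-(|f_k|')^2\big)$. The
Cauchy--Schwarz inequality in $k$ therefore gives
\begin{equation}\label{pointwise}
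 (\rho')^2\le4\rho\,\sigma_0,\qquad j^2\le\rho\,(\sigma-\sigma_0).
\end{equation}

Section \ref{S:var} contains the variational estimates, and Section \ref{S:pre}
the Strichartz estimate and the virial identities. Theorem \ref{Mor} is proved
in Section \ref{S:mor}. Scattering is proved in Section \ref{S:sca}, and blow-up
or grow-up in Section \ref{S:blow}.

\section{Variational argument}\label{S:var}

Put $q:=(p-1)/2>2$ and
\[
 A(\bof):=\int\sigma,\qquad P(\bof):=\int\nu,\qquad
 \Gamma(\bof):=N\gamma|f_1(0)|^2 .
\]
Then
\begin{equation}\label{EK}
 E_\gamma=\frac12(A+\Gamma)-\frac1qP,\qquad K_\gamma=2(A-P)+\Gamma .
\end{equation}
We fix $\omega>0$ and a mass $m>0$, and set
\[
 E_*:=\fn_\omega-\frac\omega2m,\qquad A_*:=\frac{2q}{q-2}E_* .
\]
For functions of mass $m$, the condition $S_{\omega,\gamma}<\fn_\omega$ reads
$E_\gamma<E_*$.

\subsection{The Gagliardo--Nirenberg inequality}

The sharp constant on $\G$ is known to be that of the line \cite{ACFN,HIIS}. We
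give a direct proof of the inequality in the form we need. It combines the
classical first-integral argument in one dimension (cf.\ \cite{Nagy}) with the
observation that every point of $\G$ lies on a copy of $\R$ (cf.\ \cite{AST}).

\begin{lemma}\label{GN}
We have $\fn_\omega=S_\omega^\li(Q_\omega)$. If $E_*>0$, then every
$\bof\in H^1_c(\G)$ of mass $m$ satisfies
\begin{equation}\label{eq:GN}
 \frac{P(\bof)}{A_*}\le\Big(\frac{A(\bof)}{A_*}\Big)^{q/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U(s):=\omega s^2-\frac2{p+1}s^{p+1}$ and $s_0:=Q_\omega(0)$. Then $U\ge0$
on $[0,s_0]$ and $(Q_\omega')^2=U(Q_\omega)$. For $\bof\ne0$ put
$\bof_\lambda(x):=\lambda^{1/2}\bof(\lambda x)$, and choose $\lambda>0$ with
$\|\bof_\lambda\|_{L^\infty}=s_0$. Join an edge on which this maximum is
attained to any other edge. On the resulting line, the modulus of $\bof_\lambda$
is a function $g\in H^1(\R)$ with $\max g=s_0$. The other edges contribute
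nonnegative amounts to the action, so
\[
 S_{\omega,0}(\bof_\lambda)\ge\frac12\int_\R\big((g')^2+U(g)\big)
 \ge\int_\R|g'|\sqrt{U(g)}\ge2\int_0^{s_0}\sqrt{U(s)}\,ds
 =S_\omega^\li(Q_\omega).
\]
The final equality holds because the two inequalities before it are equalities
for $g=Q_\omega$. Thus
\begin{equation}\label{pass}
 S_\omega^\li(Q_\omega)\le\max_{\lambda>0}S_{\omega,0}(\bof_\lambda)
 =\frac\omega2M(\bof)
 +\max_{\lambda>0}\Big(\frac{\lambda^2}2A(\bof)-\frac{\lambda^q}qP(\bof)\Big),
\end{equation}
and the maximum is attained at $\lambda^{q-2}=A(\bof)/P(\bof)$.

The same inequality holds on $\R$, where $K^\li(f)=0$ means that the maximum is
at $\lambda=1$. Hence $S_\omega^\li(Q_\omega)\le\fn_\omega$. The identities
$\int_\R(Q_\omega')^2=\int_\R U(Q_\omega)$ and
$\int_\R((Q_\omega')^2+\omega Q_\omega^2)=\int_\R Q_\omega^{p+1}$ add up to
$K^\li(Q_\omega)=0$, so equality holds. For $M(\bof)=m$, \eqref{pass} now reads
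$A_*\le A(\bof)\,(A(\bof)/P(\bof))^{2/(q-2)}$, which is \eqref{eq:GN}.
\end{proof}

Next we insert a weight, by means of the Liouville transformation from
Sturm--Liouville theory.

\begin{proposition}[Weighted Gagliardo--Nirenberg inequality]\label{WGN}
Let $E_*>0$, and let $\bof\in H^1_c(\G)$ have mass $m$. Let
$W\in C^1([0,\infty))$ be positive and bounded, with $|W'|\le\kappa W$ for some
$\kappa>0$. Then
\[
 \int W\nu\le\Big(\frac{A(\bof)}{A_*}\Big)^{\frac{q-2}2}
 \int\Big(W\sigma_0+\frac14W'\rho'+\frac{\kappa^2}{16}W\rho\Big).
\]
\end{proposition}

\begin{proof}
As $W$ is bounded, $y(x):=\int_0^xW^{-1/2}$ is a $C^1$ diffeomorphism of
$[0,\infty)$ onto itself. Define $\bv$ by
\[
 v_k(y(x)):=W(x)^{1/4}|f_k(x)| .
\]
It is continuous at the vertex. Since $dy=W^{-1/2}dx$, we have $M(\bv)=m$,
$P(\bv)=\int W^{q/2}\nu$, and
\[
 A(\bv)=\sum_k\int W\Big(|f_k|'+\frac{W'}{4W}|f_k|\Big)^2
 \le\int\Big(W\sigma_0+\frac14W'\rho'+\frac{\kappa^2}{16}W\rho\Big).
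\]
In particular $\bv\in H^1_c(\G)$. We use H\"older's inequality for the measure
$\nu\,dx$, and then \eqref{eq:GN} for both $\bv$ and $\bof$:
\[
 \int W\nu\le P(\bv)^{\frac2q}P(\bof)^{1-\frac2q}
 \le A(\bv)\Big(\frac{A(\bof)}{A_*}\Big)^{\frac{q-2}2}.\qedhere
\]
\end{proof}

\subsection{Potential well sets}

The following is the usual trapping argument.

\begin{lemma}\label{well}
Let $M(\bu_0)=m$ and $E:=E_\gamma(\bu_0)<E_*$, and put $\delta:=2q(E_*-E)$.
\begin{itemize}
\item[(i)] If $K_\gamma(\bu_0)\ge0$, then $E>0$, $I=\R$, and
$A(\bu(t))+\Gamma(\bu(t))\le(E/E_*)A_*$ for all $t$.
\item[(ii)] If $K_\gamma(\bu_0)<0$, then $A(\bu(t))\ge A_*$ and
$K_\gamma(\bu(t))\le-\delta$ for all $t\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluate all functionals at $\bu(t)$. If $A\ge A_*$, then \eqref{EK} gives
\[
 K_\gamma=2qE-(q-2)A-(q-1)\Gamma\le2q(E-E_*)=-\delta .
\]
If $A<A_*$, then $E_*>0$, and $P\le A$ by \eqref{eq:GN}. Therefore
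$K_\gamma\ge0$ and
\[
 E\ge\frac{q-2}{2q}(A+\Gamma)=\frac{E_*}{A_*}(A+\Gamma)>0 .
\]
The continuous function $K_\gamma(\bu(t))$ thus avoids $(-\delta,0)$, so the
same case occurs for all $t\in I$. In case (i) the $H^1$ norm is bounded, and
$I=\R$ by Theorem \ref{LWP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{main}]
Passing from $Q$ to $Q_\omega$ multiplies $M^\li$ by $\omega^{-s_c}$, and
multiplies $E^\li$ and $\|Q'\|_{L^2}^2$ by $\omega^{1-s_c}$. So the two
thresholds in the corollary are unchanged, and we can choose $\omega$ with
$M^\li(Q_\omega)=m:=M(\bu_0)$. Then $E_*=E^\li(Q_\omega)$, and
$A_*=\|Q_\omega'\|_{L^2}^2$ because $K^\li(Q_\omega)=0$. The hypothesis becomes
$E_\gamma(\bu_0)<E_*$, and the two cases become
$A(\bu_0)+\Gamma(\bu_0)<A_*$ and $A(\bu_0)+\Gamma(\bu_0)>A_*$. By Lemma
\ref{well} they force $K_\gamma(\bu_0)\ge0$ and $K_\gamma(\bu_0)<0$,
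respectively.
\end{proof}

\section{Preliminaries}\label{S:pre}

\subsection{Strichartz estimate}

\begin{theorem}[Strichartz estimate \cite{GI}]\label{Str}
For $\gamma\ge0$ there is a constant $C$ such that
$\|e^{it\Lap}\bof\|_{L^4(\R;L^\infty(\G))}\le C\|\bof\|_{L^2}$ for all
$\bof\in L^2(\G)$.
\end{theorem}

In \cite{GI} the estimate is stated for general self-adjoint vertex conditions,
on the absolutely continuous subspace. For $\gamma\ge0$ that subspace is all of
$L^2(\G)$. Indeed, splitting $\bof$ into its mean over the edges and the
remainder decomposes $\Lap$ into the half-line Laplacian with
$f'(0)=\gamma f(0)$ and $N-1$ Dirichlet Laplacians, each of which has purely
absolutely continuous spectrum.

\subsection{Localized virial identities}

For weights independent of time, identities of the following kind can be found
in \cite{GO}. We include a proof for $H^1$ solutions.

\begin{lemma}\label{virial}
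Let $\bu\in C(I;H^1_c(\G))$ solve \eqref{NLS}. Let $b\in W^{1,\infty}(0,\infty)$
and $a\in C^1(I;L^\infty(0,\infty))\cap C(I;W^{2,\infty}(0,\infty))$ be
real-valued, with $a(t,0)=0$. Then
\begin{align}
 \frac d{dt}\int b\rho&=2\int b'j,\label{mass}\\
 \frac d{dt}\int aj&=\int\Big(\dot aj+2a'(\sigma-\nu)+\frac12a''\rho'\Big)
 +a'(t,0)\,\Gamma(\bu).\label{mom}
\end{align}
\end{lemma}

\begin{proof}
Let $\bv:=(1-\varepsilon\Lap)^{-1}\bu$ and
$\bm F:=(1-\varepsilon\Lap)^{-1}\cN_{-1}(\bu)$. Recall that $H^1_c(\G)$ is the
form domain of $\Lap$. By Duhamel's formula and the spectral theorem,
$\bv\in C^1(I;H^1_c(\G))$, $\bv(t)\in\mathcal D(\Lap)$ and
$\dot v_k=i(v_k''-F_k)$. Moreover $\bv\to\bu$ and $\bm F\to\cN_{-1}(\bu)$ in
$H^1$ as $\varepsilon\downarrow0$, locally uniformly in $t$.

The vertex condition says that $\sum_k\overline{v_k(0)}v_k'(0)=\Gamma(\bv)$,
which is real. Denote the densities of $\bv$ by a subscript. Integration by
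parts gives
\[
 \frac d{dt}\int b\rho_{\bv}=2\int b'j_{\bv}+2\sum_k\im\int b\,\overline{v_k}F_k
\]
and, since $a(t,0)=0$,
\begin{align*}
 \frac d{dt}\int aj_{\bv}-\int\dot aj_{\bv}
 &=\sum_k\im\int\overline{\dot v_k}\,(2av_k'+a'v_k)\\
 &=\sum_k\re\int\overline{(F_k-v_k'')}\,(2av_k'+a'v_k)\\
 &=\int\Big(2a'\sigma_{\bv}+\frac12a''\rho_{\bv}'\Big)+a'(t,0)\,\Gamma(\bv)\\
 &\qquad+\sum_k\re\int\overline{F_k}\,(2av_k'+a'v_k).
\end{align*}
Integrate both identities in time and let $\varepsilon\downarrow0$. All terms
are continuous in $(\bv,\bm F)\in H^1\times H^1$. The term containing $\bm F$
tends to zero in the first identity. In the second it tends to
\[
 -\sum_k\int\Big(\frac{2a}{p+1}\big(|u_k|^{p+1}\big)'+a'|u_k|^{p+1}\Big)
 =-2\int a'\nu .
\]
This proves the integrated forms of \eqref{mass} and \eqref{mom}. Their
right-hand sides are continuous in $t$, so the lemma follows.
\end{proof}

\section{Interaction Morawetz estimate}\label{S:mor}

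\subsection{The weight}

Let $\bof\in H^1_c(\G)$ have mass $m$, and let $\kappa>0$. For $x,y\ge0$ define
\[
 G_\pm(x,y):=e^{-\kappa|x-y|}\pm e^{-\kappa(x+y)},\qquad
 W(x):=\int G_+(x,y)\rho(y)\,dy,
\]
and set
\[
 h:=\max\rho,\qquad L:=\int\Big(W\sigma_0+\frac14W'\rho'\Big).
\]
Extend $\rho$ to an even function in $H^1(\R)$. Then $W=\phi*\rho$ with
$\phi(x)=e^{-\kappa|x|}$. Hence $W\in C^1$, and
\begin{equation}\label{W}
 0<W\le2\min\{m,h/\kappa\},\qquad|W'|\le\kappa W,\qquad\int W'\rho'\ge0 .
\end{equation}
The last inequality holds because
$\int W'\rho'=\frac12\int_\R(\phi*\rho')\rho'$ and the Fourier transform of
$\phi$ is positive.

If $g^2\le\rho w$ with $w\ge0$, then
$2|g(x)g(y)|\le\rho(y)w(x)+\rho(x)w(y)$. Since $G_+$ is symmetric, this gives
$\iint G_+|g(x)g(y)|\le\int Ww$. Applying it to the two inequalities in
\eqref{pointwise}, we obtain
\begin{align}
 \iint G_+(x,y)\,|\rho'(x)\rho'(y)|\,dx\,dy&\le4\int W\sigma_0,\label{CS1}\\
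 \iint G_+(x,y)\,|j(x)j(y)|\,dx\,dy&\le\int W(\sigma-\sigma_0).\label{CS2}
\end{align}

\begin{lemma}\label{lower}
For every $\kappa>0$,
\[
 L\ge\frac{h^3}{48\,(h+2\kappa m)} .
\]
\end{lemma}

\begin{proof}
Let $\rho(x_0)=h$ and $J:=[x_0,x_0+2m/h]$. The mean of $\rho$ over $J$ is at
most $h/2$, so $\int_J|\rho'|\ge h/2$. Cut $J$ into
$n:=\lceil2\kappa m/h\rceil\le(h+2\kappa m)/h$ equal intervals $J_l$. Each has
length at most $1/\kappa$, so $G_+\ge1/3$ on $J_l\times J_l$. By \eqref{W} and
\eqref{CS1},
\[
 4L\ge4\int W\sigma_0\ge\frac13\sum_{l=1}^n\Big(\int_{J_l}|\rho'|\Big)^2
 \ge\frac1{3n}\Big(\int_J|\rho'|\Big)^2\ge\frac{h^2}{12n}.\qedhere
\]
\end{proof}

\begin{proposition}[Coercivity]\label{coer}
Let $E_*>0$ and $0<\theta<1$. Define $\eta>0$ and $\kappa>0$ by
\begin{equation}\label{kappa}
 576\,m^2\eta^{q-2}=1,\qquad\kappa:=\frac{\eta\sqrt{1-\theta}}{5m}.
\end{equation}
If $\bof\in H^1_c(\G)$ has mass $m$ and $(A(\bof)/A_*)^{(q-2)/2}\le\theta$, then
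\[
 \int W\nu\le\frac{1+\theta}2\,L .
\]
\end{proposition}

\begin{proof}
Suppose first that $h\le\eta$. We have $\nu\le h^q\rho$, and
$(h+2\kappa m)W\le6mh$ by \eqref{W}. Hence, by Lemma \ref{lower},
\[
 \int W\nu\le\frac{6m^2h^{q+1}}{h+2\kappa m}\le288\,m^2h^{q-2}L\le\frac12L .
\]

Suppose next that $h>\eta$. Since $2\kappa m\le\eta$, Lemma \ref{lower} gives
$L\ge\eta^2/96$. Using $W\le2m$, we find
\[
 \frac{\kappa^2}{16}\int W\rho\le\frac{\kappa^2m^2}8
 =\frac{(1-\theta)\eta^2}{200}\le\frac{1-\theta}2L .
\]
Proposition \ref{WGN} now yields
$\int W\nu\le\theta\big(L+\frac{1-\theta}2L\big)\le\frac{1+\theta}2L$.
\end{proof}

\subsection{Proof of Theorem \ref{Mor}}

Let $m:=M(\bu_0)$, $E:=E_\gamma(\bu_0)$ and $\theta:=(E/E_*)^{(q-2)/2}$. By
Lemma \ref{well}(i), $0<\theta<1$, the solution is global, and Proposition
\ref{coer} applies to $\bu(t)$ for every $t$. Take $\eta$ and $\kappa$ from
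\eqref{kappa}, and let $W$, $h$, $L$ be the quantities attached to $\bu(t)$. Put
\[
 a(t,x):=\int_0^xW(t,z)\,dz=\int b_x(y)\rho(t,y)\,dy,\qquad
 b_x(y):=\int_{y-x}^{y+x}e^{-\kappa|s|}\,ds .
\]
Then $a(t,0)=0$, and the functional \eqref{Z} is $Z=\int aj$. Since
$0\le b_x\le2/\kappa$ and $\int|j|\le\sqrt{mA_*}$,
\begin{equation}\label{Zbound}
 |Z(t)|\le\frac{2m}\kappa\sqrt{mA_*}.
\end{equation}
We have $\partial_yb_x(y)=-G_-(x,y)$, so \eqref{mass} with $b=b_x$ gives
\[
 \dot a(t,x)=-2\int G_-(x,y)j(t,y)\,dy .
\]
Thus $a$, $a'$, $a''$ and $\dot a$ are integrals of bounded kernels against
$\rho$ or $j$, both of which lie in $C(\R;L^1)$. Hence $a$ is admissible in
\eqref{mom}. Because $|G_-|\le G_+$, \eqref{CS2} shows that
\[
 \int\dot aj\ge-2\int W(\sigma-\sigma_0).
\]
Insert this into \eqref{mom} and drop the vertex term
$W(t,0)\Gamma(\bu)\ge0$. The result is
\begin{equation}\label{Zdot}
 \dot Z\ge2L-2\int W\nu .
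\end{equation}
By Proposition \ref{coer} and Lemma \ref{lower},
\[
 \dot Z\ge(1-\theta)L\ge\frac{(1-\theta)\,h^3}{48\,(h+\eta)} .
\]
Now $\|\bu(t)\|_{L^\infty}^2\le h\le\int|\rho'|\le2\sqrt{mA_*}$. Integrating in
time and using \eqref{Zbound} and \eqref{kappa}, we obtain
\[
 \int_\R\|\bu(t)\|_{L^\infty}^6\,dt
 \le\frac{48\,(2\sqrt{mA_*}+\eta)}{1-\theta}\cdot\frac{4m\sqrt{mA_*}}\kappa
 =\frac{C(p,\omega,m)}{(1-\theta)^{3/2}} .
\]
Finally, $1-\theta\ge\min\{1,\frac{q-2}2\}\,(E_*-E)/E_*$ and
$E_*-E=\fn_\omega-S_{\omega,\gamma}(\bu_0)$. This proves \eqref{L6}. \qed

\section{Proof of Scattering}\label{S:sca}

\begin{proof}[Proof of the scattering part of Theorem \ref{main}]
By Lemma \ref{well}(i) the solution is global and bounded in $H^1$. So
$g(t):=\|\bu(t)\|_{L^\infty}$ is continuous and bounded, and $g\in L^6(\R)$ by
Theorem \ref{Mor}. We show that $g\in L^4(0,\infty)$.

Since $p>5$, we can choose $\alpha\in(0,1)$ with
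$4\alpha+6(1-\alpha)\le p-1$. For $t\ge t_0\ge0$ let
$X(t):=\|g\|_{L^4(t_0,t)}$. Apply Theorem \ref{Str} and Minkowski's inequality
to Duhamel's formula from time $t_0$, using
$\|\cN_\mu(\bu)\|_{L^2}\le g^{p-1}\sqrt m$. The boundedness of $g$ and
H\"older's inequality then give
\[
 X(t)\le C+C\int_{t_0}^tg^{p-1}\,ds
 \le C_1+C_1\Big(\int_{t_0}^\infty g^6\,ds\Big)^{1-\alpha}X(t)^{4\alpha},
\]
with $C_1$ independent of $t_0$ and $t$. For large $t_0$ this excludes the value
$X(t)=2C_1$. As $X$ is continuous and $X(t_0)=0$, we get $X(t)<2C_1$ for all
$t\ge t_0$. Thus $g\in L^4(0,\infty)$.

Since $p-1>4$, it follows that
$\|\cN_\mu(\bu)\|_{H^1}\le p\,g^{p-1}\|\bu\|_{H^1}$ is integrable on
$(0,\infty)$. The group $e^{it\Lap}$ is uniformly bounded on $H^1_c(\G)$, so
\[
 \bm\psi_+:=\bu_0-i\int_0^\infty e^{-is\Lap}\cN_\mu(\bu(s))\,ds
\]
belongs to $H^1_c(\G)$, and
\[
 \|\bu(t)-e^{it\Lap}\bm\psi_+\|_{H^1}
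 \le C\int_t^\infty\|\cN_\mu(\bu(s))\|_{H^1}\,ds\to0\qquad(t\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{defoc}]
For $\mu=1$, the conservation laws show that the solution is global and bounded
in $H^1$. Take $\kappa=1$, so that $Z$ is bounded. The term containing $\nu$
changes sign in \eqref{mom}, and hence in \eqref{Zdot}. Thus $\dot Z\ge2L$, and
Lemma \ref{lower} gives $\bu\in L^6(\R;L^\infty(\G))$. The preceding proof now
applies unchanged.
\end{proof}

\section{Proof of Blow-up or Grow-up}\label{S:blow}

Let $S_{\omega,\gamma}(\bu_0)<\fn_\omega$ and $K_\gamma(\bu_0)<0$, and suppose
that $T_{\max}=\infty$. We must show that $\bu$ is unbounded in $H^1$ on
$[0,\infty)$ and that $x\bu_0\notin L^2(\G)$. By Lemma \ref{well}(ii),
$K_\gamma(\bu(t))\le-\delta$ for all $t\ge0$.

Take a smooth nonincreasing function $\zeta$ equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$, and let $\chi(x):=\int_0^x2s\zeta(s)\,ds$. Then $\chi$ is
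bounded and nondecreasing, $\chi(x)=x^2$ on $[0,1]$, and
\[
 \chi''\le2,\qquad\tfrac14(\chi')^2\le x^2\zeta\le\chi\le x^2 .
\]
For $R\ge1$ set
\[
 b(x):=R^2\chi(x/R),\qquad V_R(t):=\int b\rho>0,\qquad z_R:=V_R(0)^{1/2}.
\]
By \eqref{mass} and the Cauchy--Schwarz inequality,
$|\dot V_R|\le4V_R^{1/2}A(\bu)^{1/2}$. Hence
\begin{equation}\label{V1}
 V_R(t)^{1/2}\le z_R+2\int_0^tA(\bu(s))^{1/2}\,ds .
\end{equation}
By \eqref{mom} with $a=b'$ and one integration by parts,
\[
 \ddot V_R=4K_\gamma(\bu)
 +\int_R^\infty\big(4(b''-2)(\sigma-\nu)-b^{(4)}\rho\big).
\]
Here $(b''-2)\sigma\le0$, and $b''$, $b^{(4)}$ are bounded uniformly in $R\ge1$.
Also $\nu\le\|\bu\|_{L^\infty}^{p-1}\rho$, and $\int_R^\infty\rho\le V_R/R^2$
because $b\ge R^2$ on $[R,\infty)$. Therefore
\begin{equation}\label{V2}
 \ddot V_R\le-4\delta+C\big(1+\|\bu(t)\|_{L^\infty}^{p-1}\big)\frac{V_R}{R^2}.
\end{equation}
Whenever $\ddot V_R\le-2\delta$ on an interval $[0,t_1]$, Taylor's formula and
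$V_R(t_1)>0$ give
\begin{equation}\label{V3}
 \delta t_1^2\le z_R^2+4A(\bu_0)^{1/2}z_R\,t_1 .
\end{equation}

Suppose that $\bu$ is bounded in $H^1$ on $[0,\infty)$. By dominated
convergence, $z_R=o(R)$ as $R\to\infty$. So \eqref{V1} and \eqref{V2} provide an
$\varepsilon>0$ such that $\ddot V_R\le-2\delta$ on $[0,\varepsilon R]$ for all
large $R$. Then \eqref{V3} gives $\delta\varepsilon^2R^2\le o(R^2)$, a
contradiction.

Suppose that $x\bu_0\in L^2(\G)$. Then $z_R\le\|x\bu_0\|_{L^2}$, so we can fix
$t_1$ so large that \eqref{V3} fails for every $R$. On $[0,t_1]$ the solution is
bounded in $H^1$, and by \eqref{V1} $V_R$ is bounded there uniformly in $R$. For
large $R$, \eqref{V2} gives $\ddot V_R\le-2\delta$ on $[0,t_1]$, and \eqref{V3}
holds after all. This contradiction completes the proof of Theorem \ref{main}.
\qed

\end{document}
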